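\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\geo}{\mathrm I(\mathfrak{sl}_n,V\oplus{\textstyle\bigwedge}^2)}
\newcommand{\up}{\mathsf U}
\newcommand{\dn}{\mathsf D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Faces and flats by cutting lattice paths]{Faces and Flats in a Weyl Chamber of $SL_n$\\ by Cutting Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 52C35, 17B10}
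\keywords{Hyperplane arrangement, Weyl chamber, lattice path, Wiener--Hopf factorization.}

\begin{abstract}
We give a short, self-contained proof of the formulas of Esole, Jackson, Jagadeesan, and No\"el for the numbers of faces and flats cut out in a Weyl chamber of $\mathfrak{sl}_n$ by the weights of the first two fundamental representations. A face is encoded by a lattice path, and a flat by the lowest member of a class of such paths. Both generating functions are then obtained by cutting a path at its first minimum. No recurrence or functional equation has to be solved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation $\mathbf R$ of a reductive Lie algebra $\mathfrak g$ gives a hyperplane arrangement, with one hyperplane for each nonzero weight. The part of this arrangement lying in a closed Weyl chamber is the incidence geometry $\mathrm I(\mathfrak g,\mathbf R)$ of Esole, Jackson, Jagadeesan, and No\"el \cite{I,II}. This paper concerns $\geo$, where $V$ is the vector representation and $\bigwedge^2$ is its exterior square.

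\subsection{Physical motivation}
These geometries describe the vacua of five-dimensional supersymmetric gauge theories \cite{IMS}. Chambers correspond to Coulomb phases and flats to mixed Coulomb--Higgs branches, while faces are expected to correspond to crepant partial resolutions of elliptic fibrations. The reader can find an account in \cite{box,II}. No physics is used below.

\subsection{Connection to the literature}
The chambers of $\geo$ were counted by Hayashi, Lawrie, Morrison, and Sch\"afer-Nameki \cite{box}. The generating functions for the faces and flats of all dimensions are the main results of \cite{II}, and we know of no other proof of them.

That proof starts from the classification in \cite{I} of the faces and flats for $\mathfrak{gl}_n$ by chains and by ``ensembles'' in $\mathbb N^2$, and determines which of them contribute to $\mathfrak{sl}_n$. The chains and ensembles on one side of the diagonal are then counted by recurrences in three indices. Together with explicitly enumerated initial terms, these give functional equations, which are solved by substituting roots of their kernels. For flats, the last step is a linear system whose coefficients involve two roots of a quartic.

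We keep several ideas from that work. Our paths are the chains of \cite{I}, and our classes of paths correspond to its ensembles. The distinction between null and bi-signed objects, and the inclusion--exclusion based on it, come from \cite{II}. Two further tools are classical. One is the description of a set of equations $u_i+u_j=0$ by a graph \cite{Z}, used recently for threshold arrangements in \cite{Prasad}. The other is the Wiener--Hopf factorization of a path, in the formal version due to Gessel \cite{G80}; see also \cite[Section 5]{G25}. We prove everything that we use.

\subsection{Results of this paper}
We reprove both enumerations in full (Theorems~\ref{thm:faces} and~\ref{thm:flats}). The main simplification is a normal form for flats. The points at which a given set of weights vanishes give a class of paths, and we represent the class by its lowest member. Lowest paths are governed by a local rule, namely that a unit up step is never followed by a unit down step. Cutting a path at a minimum does not interact with this rule. One short lemma therefore replaces the recurrences and functional equations for faces and flats alike, and the radicals in the answers come directly from the quadratic formula. The same classes give a brief determination of the exceptional flats (Lemma~\ref{lem:exceptional}), which replaces the case analysis of balanced ensembles in \cite[Appendix A.2]{II}.

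\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:statements} the two theorems. Section~\ref{sec:bijections} translates faces and flats into paths, and Section~\ref{sec:proofs} counts the paths. Appendix~\ref{app:algebra} expands our abbreviations for comparison with \cite{II}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weyl chambers, flats, and faces}
For $n\ge0$ and $u\in\mathbb R^n$, let $\sigma(u)=u_1+\dots+u_n$. Put
\[
\h_s=\ker\sigma,\qquad W=\{u\in\mathbb R^n\mid u_1\ge\dots\ge u_n\},\qquad W_s=W\cap\h_s .
\]
The \emph{roots} are the forms $u_i-u_j$ with $i\ne j$. The \emph{weights} are the forms $u_i+u_j$ with $i\le j$; here we have replaced the weight $u_i$ of $V$ by $2u_i$, which has the same kernel. For a set $Z$ of weights, $Z^\perp\subseteq\mathbb R^n$ is their common kernel.

A \emph{flat} of $\geo$ is a set of the form $W_s\cap Z^\perp$. A \emph{face} is a face of one of the closed cones into which the weight hyperplanes divide $W_s$. Equivalently, it is the closure of a nonempty subset of $W_s$ obtained by prescribing the sign ($+$, $0$, or $-$) of every weight and every root. Thus the walls of $W_s$ are used to define faces but not flats, as in the enumerations of \cite{I,II}. The dimension of a face or flat is that of its linear span.

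\subsection{Lattice paths}
A \emph{step} is a nonzero pair $(a,b)\in\mathbb N^2$. It is \emph{oblique} if $a,b\ge1$. We write $\up=(1,0)$ and $\dn=(0,1)$. A \emph{path} is a possibly empty sequence of steps $(a_1,b_1),\dots,(a_k,b_k)$, drawn in $\mathbb N^2$ from the origin. Its \emph{size} is $\sum_i(a_i+b_i)$, and an \emph{$n$-path} is a path of size at most $n$. The \emph{heights} of its vertices are
\[
h_j=\sum_{i\le j}(a_i-b_i),\qquad 0\le j\le k .
\]
A path is \emph{non-negative} if all $h_j\ge0$, and \emph{non-positive} if all $h_j\le0$. It is \emph{null} if it is both and \emph{bi-signed} if it is neither. It is \emph{reduced} if each step is $\up$, $\dn$, or oblique, and no $\up$ is immediately followed by $\dn$.

\subsection{Notation}
Let $R=\mathbb Q[[x,y]]$. For an element of $R$ with constant term $1$, we always take the square root with constant term $1$. We use the polynomials
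\begin{align*}
\Delta&=1-x^2(1+y), & \alpha&=(1+x^2+x^2y)^2-4x^2(1+y)^2,\\
P&=1-2x+x^2-2xy+x^2y, & Q&=(1-x)^2(1-xy)^2-x^2y,\\
m&=(1+x^2)(1+x^2y^2)-x^2y, & r&=(1+y)(1+x^2y),\\
\beta&=m-xr, & \gamma&=r^2-4ym,\\
\zeta&=m^2-x^2(r^2+\gamma), & \eta&=2x^2r .
\end{align*}

\section{Formal statements of results}\label{sec:statements}

Let $b(n,k)$ and $f(n,k)$ be the numbers of faces and of flats of dimension $k$ in $\geo$, and put
\[
B=\sum_{n,k\ge0}b(n,k)x^ny^k,\qquad F=\sum_{n,k\ge0}f(n,k)x^ny^k .
\]
The following identities hold in the fraction field of $R$.

\begin{theorem}[{\cite[Theorem 3.1]{II}}]\label{thm:faces}
The faces of $\geo$ are enumerated by
\[
B=\frac{2-2x-2x^2+2x^3+y(1-3x-3x^2+3x^3)-y^2(2x+x^2-x^3)}{yP\Delta}-\frac{4}{y(P+\sqrt\alpha)} .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.8]{II}}]\label{thm:flats}
The flats of $\geo$ are enumerated by
\begin{align*}
F={}&\frac{2}{y(1-x)}+\frac{1-x+2x^3-2x^4-x^5+x^6-2x^2y+x^3y+x^4y-x^5y}{(1-x)\Delta^2}\\
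&+\frac{x-x^3+x^4-x^2y+2x^3y-x^4y}{(1-x)Q}-\frac{8m(1-xy+x^2y)}{y\,\Omega},
\end{align*}
where
\[
\Omega=\Big(\beta+x\sqrt\gamma+\sqrt{\zeta+\eta\sqrt\gamma}\Big)\Big(\beta-x\sqrt\gamma+\sqrt{\zeta-\eta\sqrt\gamma}\Big).
\]
\end{theorem}

\begin{remark}
We cite the arXiv version of \cite{II}. There the factor $2$ in $\eta$ is omitted from the statement of the theorem by a misprint. The table of notation in that paper has the correct value.
\end{remark}

\section{Relating faces and flats to lattice paths}\label{sec:bijections}

Throughout this section $n$ is fixed.

\subsection{Bijection for faces}
Let $u\in W$, and let $t_1>\dots>t_k>0$ be the distinct nonzero absolute values of its coordinates. Suppose that $a_i$ coordinates equal $t_i$ and $b_i$ coordinates equal $-t_i$. The steps $(a_i,b_i)$ form an $n$-path, the \emph{path of $u$}. The \emph{cell} $O_\pi$ of an $n$-path $\pi$ is the set of points of $W$ with path $\pi$.

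Since the coordinates are sorted, $\pi$ specifies which of $0,\pm t_1,\dots,\pm t_k$ each coordinate equals. Hence $O_\pi$ is a relatively open cone of dimension $k$, with linear coordinates $d_i=t_i-t_{i+1}>0$, where $t_{k+1}=0$. Summation by parts gives
\begin{equation}\label{eq:trace}
\sigma(u)=\sum_{i=1}^k(a_i-b_i)t_i=\sum_{i=1}^k h_id_i .
\end{equation}
Consequently $O_\pi$ lies in $\h_s$ if $\pi$ is null, meets both sides of $\h_s$ if $\pi$ is bi-signed, and misses $\h_s$ otherwise.

\begin{proposition}\label{prop:faces}
The faces of dimension $k$ are in bijection with the null $n$-paths with $k$ steps together with the bi-signed $n$-paths with $k+1$ steps.
\end{proposition}

\begin{proof}
The path of $u$ determines the signs of the weights and roots at $u$. Conversely, these signs give the signs of all $u_i$ and of all $u_i^2-u_j^2$, so they determine the path. The faces are therefore the closures of the nonempty sets $O_\pi\cap\h_s$. These sets are disjoint, convex, and relatively open, so their closures are distinct. Now apply \eqref{eq:trace}.
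\end{proof}

\subsection{Bijection for flats}
The oblique steps of a path separate it into \emph{runs}: the possibly empty sequences of non-oblique steps before, between, and after them.

\begin{definition}
Two $n$-paths are in the same \emph{class} if they have the same oblique steps at the same positions in $\mathbb N^2$, and either they have the same endpoint or both have size $n$. The \emph{rank} of a class is the number of oblique steps plus the total size of the runs.
\end{definition}

The members of a class are thus obtained by choosing the runs independently. Each run has prescribed endpoints, with one exception: if the paths have size $n$, then only the starting point and size of the last run are prescribed. We call such a run \emph{free}. A null path has only empty runs, so it is alone in its class.

The \emph{lowest path} of a class uses $\dn^b\up^a$ for each run with prescribed displacement $(a,b)$, and $\dn^s$ for a free run of size $s$. Its number of steps is the rank. In every run it reaches the least height possible for that run. Hence:
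\begin{enumerate}[(L1)]
\item all members of a class are non-negative if and only if its lowest path is;
\item the lowest paths are exactly the reduced $n$-paths, other than those that have size $n$ and end with $\up$.
\end{enumerate}

\begin{proposition}\label{prop:flats}
The flats of dimension $k$ are in bijection with the null $n$-paths with $k$ steps together with the classes of rank $k+1$ that contain a bi-signed path.
\end{proposition}

\begin{proof}
Let $Z(u)$ be the set of weights vanishing at $u$. A flat $X$ is convex, so it is not covered by finitely many hyperplanes that do not contain it. It therefore has a point $u$ for which $Z(u)$ consists only of the weights vanishing on all of $X$, and then $X=W_s\cap Z(u)^\perp$. Conversely, for $u\in W_s$, the weights vanishing on all of $W_s\cap Z(u)^\perp$ are exactly those in $Z(u)$. So flats correspond bijectively to the distinct sets $Z(u)$ with $u\in W_s$.

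For any $u\in W$, regard $Z(u)$ as a graph on $\{1,\dots,n\}$, with an edge $ij$ (a loop if $i=j$) whenever $u_i+u_j=0$. Its components can be read from the path of $u$:
\begin{itemize}
\item an oblique step from $(p,q)$ to $(p',q')$ gives the complete bipartite graph between $\{p+1,\dots,p'\}$ and $\{n-q'+1,\dots,n-q\}$;
\item an endpoint $(p,q)$ with $p+q<n$ gives the complete graph with loops on $\{p+1,\dots,n-q\}$, the indices of the zero coordinates;
\item the remaining vertices are isolated, and their number is the total size of the runs.
\end{itemize}
Thus $Z(u)$ and the class of the path of $u$ determine each other. By \eqref{eq:trace}, flats correspond to the classes that contain a null or bi-signed path.

It remains to find the dimensions. Let a class have rank $j$ and graph $Z$, and let $L=W\cap Z^\perp$. The space $Z^\perp$ has one parameter for each loopless component of $Z$, so its dimension is $j$. The convex cone $L$ contains the cells of all members of the class, including the $j$-dimensional cell of the lowest path. Hence $\dim L=j$. For a null path, this cell spans $Z^\perp$ and lies in $\h_s$, so the flat $L\cap\h_s$ has dimension $j$. If the class contains a bi-signed path, then $\sigma$ takes both signs on $L$, and the flat has dimension $j-1$.
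\end{proof}

\begin{example}
The point $(5,2,2,0,-2,-3,-4)$ has the bi-signed path $\up\dn\dn(2,1)$, with heights $0,1,0,-1,0$. The lowest path of its class is $\dn\dn\up(2,1)$. The corresponding flat is given in $W_s$ by $u_2=u_3=-u_5$ and $u_4=0$, and has dimension $3$.
\end{example}

Call a class \emph{exceptional} if some member has a positive height and some member has a negative height, but no member is bi-signed. An example for $n=3$ is $\{\up\dn,\dn\up\}$.

\begin{lemma}\label{lem:exceptional}
The exceptional classes are represented, once each, by the paths $\nu\,\up\dn\,\nu'$ of size at most $n$ and the paths $\nu\,\up$ of size exactly $n$, where $\nu$ and $\nu'$ are null.
\end{lemma}

\begin{proof}
An exceptional class has a non-negative member and a non-positive member, so every vertex common to all its members has height $0$. Hence all oblique steps have the form $(a,a)$, every run starts at height $0$, and every run that is not free ends at height $0$.

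It follows that each nonempty run can be chosen to begin with either $\up$ or $\dn$, and a run of size at least $3$ can be chosen to begin with $\up\dn\dn$. As no member is bi-signed or null, there is exactly one nonempty run, and its size is at most $2$. It has size $1$ only if it is free. Choosing it to be $\up\dn$ or $\up$ gives the unique member of the stated form.

Conversely, in the class of a path of that form, nonzero heights occur only in one run of size at most $2$ starting at height $0$. Such a run can be chosen to go up or to go down, but it cannot visit both sides of $0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:faces} and \ref{thm:flats}}\label{sec:proofs}

\subsection{Cutting a path at its first minimum}
Give a path of size $\ell$ with $k$ steps and final height $h$ the monomial $x^\ell y^kz^h$. Put
\[
w=z+z^{-1},\qquad e=(1-x/z)(1-xz)=1+x^2-xw .
\]
With $\Bbbk=\mathbb Q[[y]]$, the sets
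\[
\cG_-=1+xz^{-1}\Bbbk[z^{-1}][[x]],\qquad \cG_+=1+x\,\Bbbk[z][[x]]
\]
are subgroups of the unit group of $\Bbbk[z,z^{-1}][[x]]$, and $\cG_-\cap\cG_+=\{1\}$. So each $\Phi\in\cG_-\cG_+$ is uniquely a product $\Phi_-\Phi_+$ with $\Phi_\pm\in\cG_\pm$, and
\[
\br\Phi=\Phi_+\big|_{z=1}\in R
\]
is a multiplicative function of $\Phi$. For instance, $\br e=1-x$.

\begin{lemma}\label{lem:cut}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\Phi$ be the generating function of all paths, or of all reduced paths. Then $\Phi\in\cG_-\cG_+$, and $\br\Phi$ counts the non-negative paths of the family by size and number of steps.
\item If $p\in1+xR$ and $q\in xR$, then $p-qw\in\cG_-\cG_+$ and
\[
\br{p-qw}=\tfrac12\Big(p-2q+\sqrt{p^2-4q^2}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut a path at the first vertex of minimum height. The first piece is empty or ends strictly below all its earlier vertices. The second piece, translated to the origin, is non-negative. Every pair of such pieces arises from exactly one path. The first piece cannot end with $\up$, so the path is reduced if and only if both pieces are. Thus $\Phi$ is the product of the generating functions of the two kinds of pieces, and these lie in $\cG_-$ and $\cG_+$, respectively.

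(b) The series $c=\frac12\big(p+\sqrt{p^2-4q^2}\big)\in1+xR$ satisfies $c+q^2/c=p$. Therefore $p-qw=\big(1-q/(cz)\big)(c-qz)$, and $\br{p-qw}=c-q$.
\end{proof}

A path of size $\ell$ is an $n$-path for each $n\ge\ell$. To count $n$-paths with $x$ marking $n$, we therefore set $z=1$ and divide by $1-x$. Null paths are sequences of steps $(a,a)$, so the series of null paths and of null $n$-paths are
\[
N=\frac1{1-x^2y/(1-x^2)}=\frac{1-x^2}{\Delta},\qquad D=\frac N{1-x}=\frac{1+x}{\Delta}.
\]

\subsection{Proof of Theorem \ref{thm:faces}}
A single step has generating function $y(1/e-1)$, so all paths have generating function
\[
\frac1{1-y(1/e-1)}=\frac{e}{1+x^2+x^2y-x(1+y)w}.
\]
At $z=1$ this is $(1-x)^2/P$. By Lemma~\ref{lem:cut}(b), the bracket of the denominator is $(P+\sqrt\alpha)/2$. By Lemma~\ref{lem:cut}(a), the series of all $n$-paths and of non-negative $n$-paths are thus
\[
G=\frac{1-x}{P},\qquad A=\frac{2}{P+\sqrt\alpha}.
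\]
Exchanging the two entries of every step negates the heights, so $A$ also counts non-positive $n$-paths. The bi-signed ones are then counted by $G-2A+D$, and Proposition~\ref{prop:faces} gives
\[
B=D+\frac{G-2A+D}{y}=\frac{(1-x)\Delta+(1+x)(1+y)P}{yP\Delta}-\frac4{y(P+\sqrt\alpha)} .
\]
Expanding the numerator gives the stated formula.\qed

\subsection{Proof of Theorem \ref{thm:flats}}
A reduced path consists of runs $\dn^b\up^a$ separated by oblique steps. The generating function of such a run is $1/e'$, where $e'=(1-xy/z)(1-xyz)$, and that of an oblique step is $x^2y/e$. Reduced paths therefore have generating function
\[
\frac{1/e'}{1-x^2y/(ee')}=\frac eK,\qquad\text{where}\quad K=ee'-x^2y=m-xrw+x^2yw^2 .
\]
At $z=1$ this is $(1-x)^2/Q$. The series $q_\pm=\frac12x(r\pm\sqrt\gamma)$ have sum $xr$ and product $x^2ym$, so
\[
mK=(m-q_+w)(m-q_-w).
\]
We have $m-2q_\pm=\beta\mp x\sqrt\gamma$ and $m^2-4q_\pm^2=\zeta\mp\eta\sqrt\gamma$. Since $\br m=m$, Lemma~\ref{lem:cut}(b) gives $\br K=\Omega/(4m)$. By Lemma~\ref{lem:cut}(a), non-negative reduced paths are counted by $4m(1-x)/\Omega$.

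Appending $\up$ is a bijection from reduced paths to reduced paths ending with $\up$, and it does not affect whether a path is non-negative. By (L2), we therefore pass from reduced paths to lowest paths, with $x$ marking $n$, on multiplying by
\[
\frac1{1-x}-xy=\frac{1-xy+x^2y}{1-x}.
\]
Let $y$ mark the rank of a class. By (L1), the series of all classes and of classes with only non-negative members are
\[
H=\frac{(1-x)(1-xy+x^2y)}{Q},\qquad C=\frac{4m(1-xy+x^2y)}{\Omega}.
\]
Exchanging the entries of every step permutes the classes and preserves rank, so $C$ also counts classes with only non-positive members. Thus $H-2C+D$ counts the classes in which heights of both signs occur. By Lemma~\ref{lem:exceptional}, the exceptional ones among them are counted by
\[
E=\frac{x^2y^2N^2}{1-x}+xyN=\frac{xy(1-x^2)(1+xy-x^2)}{\Delta^2}.
\]
The others are the classes containing a bi-signed path. Proposition~\ref{prop:flats} now gives
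\begin{equation}\label{eq:F}
F=D+\frac{H-2C+D-E}{y}.
\end{equation}

To put this in the stated form, use
\[
(1+y)D=\frac1{1-x}+\frac{y}{(1-x)\Delta},\qquad
H=\frac1{1-x}+y\,\frac{x(1-x)^2(1+x-xy)+x^2}{(1-x)Q}.
\]
Then \eqref{eq:F} becomes
\begin{align*}
F={}&\frac2{y(1-x)}+\frac{\Delta-x(1-x)(1-x^2)(1+xy-x^2)}{(1-x)\Delta^2}\\
&+\frac{x(1-x)^2(1+x-xy)+x^2}{(1-x)Q}-\frac{2C}{y}.
\end{align*}
Expanding the two middle numerators completes the proof.\qed

\appendix

\section{Expanded forms of the polynomials}\label{app:algebra}

The following expansions identify the formulas of Section~\ref{sec:statements} term by term with those printed in \cite{II}. They are not needed in the proofs.
\begin{align*}
P\Delta&=1-2x+2x^3-x^4-2xy+4x^3y-2x^4y+2x^3y^2-x^4y^2,\\
Q&=1-2x+x^2-2xy+3x^2y-2x^3y+x^2y^2-2x^3y^2+x^4y^2,\\
\alpha&=1-2x^2+x^4-6x^2y+2x^4y-4x^2y^2+x^4y^2,\\
\beta&=1-x+x^2-xy-x^2y-x^3y+x^2y^2-x^3y^2+x^4y^2,\\
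\gamma&=1-2y-2x^2y+y^2+8x^2y^2+x^4y^2-2x^2y^3-2x^4y^3+x^4y^4,\\
\zeta&=1+x^4-2x^2y-2x^4y-7x^4y^2-2x^4y^3-2x^6y^3+x^4y^4+x^8y^4,\\
\eta&=2(x^2+x^2y+x^4y+x^4y^2),
\end{align*}
and
\begin{multline*}
m(1-xy+x^2y)=1+x^2-xy-x^3y+x^4y+x^2y^2+x^3y^2\\
-x^3y^3+x^4y^3-x^5y^3+x^6y^3 .
\end{multline*}
Our series $A$, $C$, and $E$ are called $A_0$, $C_0$, and $V$ in \cite{II}. The series $D$, $G$, and $H$ have the same names there.

\end{document}
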